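# Overlap thresholds for recognizing Gram matrices of multi-mode coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signal states of a quantum protocol can be replaced by laser light if multi-mode coherent states reproduce their Gram matrix. Marwah and Lütkenhaus characterized these $n\times n$ matrices by a test that runs through $\exp(O(n^2))$ branches of the entrywise logarithm, and left open whether the test can be made efficient. We answer this question in terms of a fixed lower bound $\delta$ on the moduli of the overlaps. For $\delta>e^{-\pi}$, a number of branches independent of $n$ suffices, and the test takes polynomial time. For $\delta<e^{-\pi}$, the problem is NP-complete, even for real matrices. A second threshold lies at $e^{-2\pi}$. We give algorithms that take time $2^{O(n)}$ above it and $2^{O(n\log n)}$ below it, and show that both are optimal under the Exponential Time Hypothesis. At the same two thresholds, the largest number of inequivalent realizations changes from bounded to exponential to factorial.

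## I. Introduction

Many quantum communication protocols depend on their signal states only through the Gram matrix. If multi-mode coherent states with the same Gram matrix exist, the signals can be prepared with lasers, and only the measurements have to be adapted. Deciding whether such states exist is thus a natural first step towards an implementation.

Quantum fingerprinting [2] illustrates the setting. It uses a very large number of states, and its coherent-state version [3] works with a constant mean photon number. Bounded energy keeps the overlaps away from zero: two coherent states with mean photon numbers at most $\bar n$ have an overlap of modulus at least $e^{-2\bar n}$. We therefore study large Gram matrices whose entries have modulus at least a fixed $\delta>0$.

Marwah and Lütkenhaus [1] proved that a matrix is a Gram matrix of coherent states exactly when some branch of its entrywise logarithm is conditionally positive semidefinite. Exponentials of such matrices also appear in the classical theory of infinitely divisible kernels [4]. The main theorem of Ref. [1] bounds each branch index separately, which leaves $\exp(O(n^2))$ branches to check for fixed $\delta$. The authors suggested that semidefinite programming and rounding might give a faster test. We know of no later improvement.

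Here we determine how many branches are needed and how hard the problem is.

| Overlap bound | Largest number of inequivalent realizations | Recognition |
|---|---|---|
| $\delta>e^{-\pi/\sqrt3}\approx0.163$ | $1$ | one semidefiniteness test |
| $e^{-\pi}<\delta\le e^{-\pi/\sqrt3}$ | at least $2$, bounded in $n$ | polynomial time |
| $e^{-2\pi}<\delta<e^{-\pi}\approx0.0432$ | $2^{\Theta(n)}$ | NP-complete, time $2^{\Theta(n)}$ |
| $\delta<e^{-2\pi}\approx0.00187$ | $2^{\Theta(n\log n)}$ | NP-complete, time $2^{\Theta(n\log n)}$ |

The lower bounds on the running time assume the Exponential Time Hypothesis (ETH). Everything else in the table is unconditional.

The closest earlier hardness result is due to Cubitt, Eisert and Wolf [5], who obtained NP-hardness from the branches of the logarithm of a quantum channel. NP-hardness is also known for finding a positive semidefinite signing of a matrix [6], and for finding a permutation under which one graph Laplacian dominates another [7]. Our reductions pass through problems of these two kinds and use the lower bound of Cygan et al. [8] for graph homomorphism. Our algorithms use Novikoff's perceptron argument [9] and the farthest-point iteration of Bădoiu and Clarkson [10]. The count in Corollary 1(iii) has the form of the bound of Alon and Klartag [11] for approximate inner products, from which its upper half could also be derived.

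Section II fixes the notation. Section III gives the shorter test in Theorem 1 and shows that its number of branches has the optimal order of growth. Section IV classifies the complexity in Theorem 2 and extends the classification to finite precision.

## II. Notation

Inner products are antilinear in the first argument, and $\|\cdot\|$ is the Euclidean or operator norm. We write $M\ge0$ if $M$ is positive semidefinite, $\lambda_{\min}(M)$ for its least eigenvalue, and $u$ for the all-ones vector. Logarithms are natural.

Let $\mathcal G_n$ be the set of Gram matrices of $n$ coherent states in any number of modes. Thus $P\in\mathcal G_n$ if there are amplitude vectors $\alpha_j$ and phases $\phi_j$ with

$$P_{jk}=\exp\Big(-\tfrac12\|\alpha_j\|^2-\tfrac12\|\alpha_k\|^2+\langle\alpha_j,\alpha_k\rangle+i(\phi_k-\phi_j)\Big).\tag{1}$$

We call these data a *realization* of $P$. Two realizations are *equivalent* if, after adding vacuum modes, their amplitude vectors are related by a common displacement and a unitary on the modes.

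A *candidate* is a Hermitian matrix $P$ with unit diagonal and

$$|P_{jk}|\ge\delta=e^{-\pi\kappa},\qquad\kappa>0.$$

We write $P_{jk}=\exp(\pi Q_{jk})$, where $Q$ is Hermitian with zero diagonal. Define a real symmetric matrix $A$ and a real antisymmetric matrix $\Theta$ by

$$(A+i\Theta)_{jk}=Q_{jk}-Q_{j1}-Q_{1k}.\tag{2}$$

Their first rows vanish. The matrix $P$ determines $A$, and it determines $\Theta$ modulo $2$.

**Definition 1.** A *branch* of $P$ is a real antisymmetric matrix $B$ with zero first row and $B\equiv\Theta\pmod 2$ entrywise. It is *admissible* if $A+iB\ge0$.

In statements about algorithms, the input is a matrix $Q$ with rational real and imaginary parts. Corollary 2 treats inputs given by the entries of $P$. We take $\kappa$ rational in the algorithms, since it can always be increased slightly within the ranges that we use. Exponential running times are stated up to a factor polynomial in the input length.

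## III. Characterization of Gram matrices using few branches

We start from the criterion of Ref. [1], in the form obtained by moving the first state to the vacuum.

**Lemma 1.** *A candidate lies in $\mathcal G_n$ if and only if it has an admissible branch. Its admissible branches correspond bijectively to the equivalence classes of its realizations.*

*Proof.* For any realization, Eq. (1) gives

$$\frac{P_{jk}}{P_{j1}P_{1k}}=\exp\langle\alpha_j-\alpha_1,\alpha_k-\alpha_1\rangle .$$

So the Gram matrix of the vectors $\alpha_j-\alpha_1$ is $\pi(A+iB)$ for an admissible branch $B$. This Gram matrix determines the amplitude vectors exactly up to equivalence.

Conversely, let $B$ be admissible. Choose vectors $\alpha_j$ with Gram matrix $\pi(A+iB)$, so that $\alpha_1=0$ and $\|\alpha_k\|^2=-2\log|P_{1k}|$. Put $\phi_k=\arg P_{1k}$. Then $P_{jk}=P_{j1}P_{1k}\exp\langle\alpha_j,\alpha_k\rangle$, which is Eq. (1). ∎

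The real part $A$ constrains all admissible branches at once. If $A+iB\ge0$, then $A\ge0$, and the Cauchy–Schwarz inequality gives

$$(v^TBw)^2\le(v^TAv)(w^TAw)-(v^TAw)^2\tag{3}$$

for all real $v,w$. We reject $P$ unless $A\ge0$. Then $A$ is the Gram matrix of real vectors $x_1=0,x_2,\dots,x_n$ spanning a Euclidean space $\mathcal E$, and

$$\|x_j-x_k\|^2=-\tfrac2\pi\log|P_{jk}|\le2\kappa .\tag{4}$$

By Eq. (3), every admissible $B$ defines an antisymmetric bilinear form of norm at most $1$ on $\mathcal E$. Hence there is an operator $J$ on $\mathcal E$ with

$$B_{jk}=\langle x_j,Jx_k\rangle,\qquad J^T=-J,\qquad\|J\|\le1 .\tag{5}$$

The algorithms store vectors as rational combinations of the $x_j$ and compute inner products from $A$.

We need two lemmas. The first gives a center for the points that is an average of only a few of them.

**Lemma 2.** *Let $\epsilon>0$, and let $t\ge1$ be an integer with $\epsilon t\ge(\kappa+\epsilon)\log(t+1)$. One can find $s\le t$ indices $l_1,\dots,l_s$ such that $c=\frac1s\sum_p x_{l_p}$ satisfies $\|x_j-c\|^2\le\kappa+\epsilon$ for all $j$.*

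*Proof.* Start with $l_1=1$. Let $c_s$ be the mean of the first $s$ chosen points, and let $x_{l_{s+1}}$ be a point farthest from $c_s$. Put $\Delta_s=\sum_{p\le s}\|x_{l_p}-c_s\|^2$. Then

$$\Delta_s=\frac1{2s}\sum_{p,q\le s}\|x_{l_p}-x_{l_q}\|^2\le\kappa(s-1),\qquad
\Delta_{s+1}=\Delta_s+\frac{s}{s+1}\|x_{l_{s+1}}-c_s\|^2 .$$

If none of $c_1,\dots,c_t$ had the required property, we would obtain

$$\kappa t\ge\Delta_{t+1}>(\kappa+\epsilon)\sum_{s=1}^t\frac s{s+1}\ge(\kappa+\epsilon)\big(t-\log(t+1)\big)\ge\kappa t,$$

which is a contradiction. ∎

The second lemma lists the possible values of one column of a branch. The size of the list in part (b) does not depend on $n$.

**Lemma 3.** *Let $y_1,\dots,y_n\in\mathcal E$ satisfy $\|y_j\|^2\le\rho$, where $\rho>0$, and let $\theta\in\mathbb R^n$. Let $\mathcal S$ consist of those $b\in\theta+2\mathbb Z^n$ that have the form $b_j=\langle y_j,z\rangle$ with $\|z\|^2\le\rho$. One can compute a list containing $\mathcal S$ whose size is at most*

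*(a) $\binom{2n+T}{T}$ with $T=\lfloor\rho^2\rfloor$;*

*(b) $2^{T}$ with $T=\lfloor\rho^2/(2-\rho)^2\rfloor$, if $\rho<2$.*

*The time is polynomial in the input length and in the stated bound. In particular, the list in (b) has at most one element if $\rho<1$.*

*Proof.* Fix $b\in\mathcal S$ and a corresponding $z$. Suppose that $w\in\mathcal E$ satisfies $|\langle y_j,z-w\rangle|\ge\epsilon$ for some $j$. Put $w'=w\pm(\epsilon/\rho)y_j$, with the sign of $\langle y_j,z-w\rangle$. Expanding the square gives

$$\|z-w'\|^2\le\|z-w\|^2-\epsilon^2/\rho .\tag{6}$$

Starting from $w=0$, at most $\lfloor\rho^2/\epsilon^2\rfloor$ such steps are possible, and $\|z-w\|^2\le\rho$ throughout.

For (a), take $\epsilon=1$ and make steps for as long as possible. The final $w$ is a sum of at most $T$ terms $\pm y_j/\rho$, and $|b_j-\langle y_j,w\rangle|<1$ for all $j$. So $b_j$ is the unique point of $\theta_j+2\mathbb Z$ nearest to $\langle y_j,w\rangle$. We list these roundings for all such sums, of which there are at most $\binom{2n+T}{T}$.

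For (b), take $\epsilon=2-\rho$ and build a binary tree of depth at most $T$ with root $w=0$. There are two cases at a node $w$.

1. Every $\langle y_j,w\rangle$ is at distance less than $\epsilon$ from $\theta_j+2\mathbb Z$. We output a vector $b'$ of nearest points and do not branch.
2. Some $\langle y_j,w\rangle$ is at distance at least $\epsilon$ from $\theta_j+2\mathbb Z$. Unless the depth is already $T$, we choose one such $j$ and create the children $w\pm(\epsilon/\rho)y_j$.

There are at most $2^T$ outputs. In case 2 we have $|\langle y_j,z-w\rangle|\ge\epsilon$, so one of the two steps satisfies Eq. (6). Following these steps, we reach a node of case 1 at depth at most $T$. At that node,

$$|b_j-b'_j|\le|\langle y_j,z-w\rangle|+|\langle y_j,w\rangle-b'_j|<\rho+\epsilon=2 .$$

Since $b\equiv b'\pmod2$, it follows that $b=b'$. ∎

Together the lemmas give the characterization.

**Theorem 1.** *For every candidate $P$, one can compute a list $\mathcal L$ of branches that contains all admissible ones. Hence $P\in\mathcal G_n$ if and only if $A+iB\ge0$ for some $B\in\mathcal L$. The size of $\mathcal L$ is at most*

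*(i) $1$, if $\kappa<1/\sqrt3$;*

*(ii) $\exp O\big((1-\kappa)^{-3}\log\frac{2}{1-\kappa}\big)$, independently of $n$, if $\kappa<1$;*

*(iii) $2^{O(n)}$, for fixed $\kappa<2$;*

*(iv) $\binom{2n+T}{T}^{n}$ with $T=\lfloor4\kappa^2\rfloor$, for every $\kappa$. This is $2^{O(n\log n)}$ for fixed $\kappa$.*

*The time is polynomial in the input length and in the stated bound.*

*Proof.* Let $B$ be admissible. In each case we produce a list of matrices containing $B$ and discard those that are not branches.

For (i), Eq. (3) bounds $|B_{jk}|$ by twice the area of the triangle $0,x_j,x_k$. Its squared sides are at most $2\kappa$, and one of its angles is at most $\pi/3$. So $|B_{jk}|\le\sqrt3\,\kappa<1$, and $B_{jk}$ is determined by its residue modulo $2$.

For (iv), Eqs. (4) and (5) show that column $k$ of $B$ is covered by Lemma 3(a), with $y_j=x_j$, $z=Jx_k$ and $\rho=2\kappa$. We combine the lists for the $n$ columns.

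For (ii) and (iii), apply Lemma 2 with $\epsilon=(1-\kappa)/2$ and $\epsilon=(2-\kappa)/2$, respectively. The list is built in two steps.

*Step 1.* We list the columns $l_1,\dots,l_s$ of $B$ by Lemma 3, with $\rho=2\kappa$. In case (ii) we have $\rho<2$, so part (b) gives at most $2^{t\kappa^2/(1-\kappa)^2}$ choices in total. In case (iii), part (a) gives at most $(2n+1)^{16t}$ choices. These columns determine the numbers

$$g_j=\langle x_j,Jc\rangle=\frac1s\sum_{p=1}^sB_{jl_p}.$$

*Step 2.* Put $y_j=x_j-c$. The antisymmetry of $J$ gives

$$\langle y_j,Jy_k\rangle=B_{jk}-g_j+g_k\equiv\Theta_{jk}-g_j+g_k\pmod2 .$$

For each choice in Step 1 the right-hand side is known. We can therefore list each column of the left-hand side by Lemma 3(b), now with $\rho=\kappa+\epsilon$, and recover $B$ from it.

In case (ii) we have $\rho<1$, so Step 2 leaves at most one possibility. Taking $t=O(\epsilon^{-1}\log\epsilon^{-1})$ gives the stated bound. In case (iii) we have $\rho<2$, so Step 2 leaves a bounded number of possibilities for each column. Since $t$ is constant, the total is $2^{O(n)}$. ∎

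Part (i) has an explicit form. If $\delta>e^{-\pi/\sqrt3}$, then $P\in\mathcal G_n$ exactly when the principal logarithms of the numbers $P_{jk}/(P_{j1}P_{1k})$ form a positive semidefinite matrix. In all cases, the proof of Lemma 1 recovers the states from an admissible branch.

To construct examples, we reverse Eq. (2). For a Hermitian matrix $H$ of size $n-1$, put $\hat H=0\oplus H$, and let $P[H]$ be the matrix defined by

$$Q_{jk}=\hat H_{jk}-\tfrac12(\hat H_{jj}+\hat H_{kk}).$$

Then $A+i\Theta=\hat H$, and $P[H]$ depends on $\operatorname{Im}H$ only modulo $2$. If $\operatorname{Re}H\ge0$, Eq. (4) shows that

$$|P[H]_{jk}|\ge\exp(-\pi\|\operatorname{Re}H\|).\tag{7}$$

Let $\nu_n(\kappa)$ be the largest number of inequivalent realizations of an $n\times n$ candidate. Any list that contains all admissible branches must have this size in the worst case.

**Corollary 1.**

*(i) For $\kappa<1/\sqrt3$ we have $\nu_n(\kappa)=1$. For fixed $1/\sqrt3\le\kappa<1$ and $n\ge3$, the number $\nu_n(\kappa)$ is at least $2$ and is bounded in $n$.*

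*(ii) For fixed $1\le\kappa<2$ we have $\nu_n(\kappa)=2^{\Theta(n)}$.*

*(iii) For $n\ge16$ and $2\le\kappa\le\sqrt n$ we have, with absolute implied constants,*

$$\log\nu_n(\kappa)=\Theta\big(n\kappa^2\log(2+n/\kappa^2)\big).$$

*Proof.* The upper bounds follow from Theorem 1 and $\binom{2n+T}{T}\le(e(2n+T)/T)^T$. For the lower bounds, note that $\nu_n(\kappa)$ is nondecreasing in $\kappa$. It is also nondecreasing in $n$, because a state can be repeated.

For (i), the two matrices

$$H=\frac1{\sqrt3}\begin{pmatrix}2&1\\1&2\end{pmatrix}\pm i\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$

are positive semidefinite and give the same $P[H]$. Its off-diagonal entries have modulus $e^{-\pi/\sqrt3}$.

For the other parts, put $m=\lfloor(n-1)/2\rfloor$. For a real $m\times m$ matrix $Z$, the matrix

$$H=\begin{pmatrix}\kappa I&iZ\\-iZ^T&\kappa I\end{pmatrix}$$

is positive semidefinite exactly when $\|Z\|\le\kappa$. By Eq. (7), it suffices to find many such $Z$ that are congruent modulo $2$. For $\kappa\ge1$ we take the $2^m$ diagonal sign matrices. For $\kappa\ge2$ we take the $m!$ permutation matrices, multiplied by $2$. This proves (ii), and it proves (iii) for $\kappa<4$.

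For $4\le\kappa\le\sqrt n$, put $d=\lfloor\kappa^2/16\rfloor+1$ and $q=\lfloor m/d\rfloor$. Then $q\ge\max\{3,\,m/(2d),\,n/\kappa^2\}$. Take $d$ groups of $q$ vertices on each side of a bipartite graph, and join every pair of opposite groups by a perfect matching. This gives $(q!)^{d^2}$ different $d$-regular bipartite graphs.

Marcus, Spielman and Srivastava [12] proved that every $d$-regular bipartite graph with $d\ge2$ has an edge signing whose signed adjacency matrix has norm at most $2\sqrt{d-1}$. Let $Z$ be twice the signed biadjacency matrix, padded with zeros. Then $Z\equiv0\pmod2$ and $\|Z\|\le\kappa$. Finally, $\log(q!)^{d^2}\ge\frac14dm\log q$, which has the required order. ∎

## IV. Complexity of recognizing Gram matrices of multi-mode coherent states

A large number of branches does not by itself make the problem hard. In this section we perturb the real parts of the sign and permutation examples, so that deciding which branches survive encodes a hard problem.

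To keep track of precision, we define the *margin* of any Hermitian matrix $P$ with unit diagonal and nonzero entries as

$$\mu(P)=\max_B\lambda_{\min}\big((A+iB)'\big).$$

Here $B$ ranges over the branches, and the prime deletes the first row and column. The maximum exists because the eigenvalue is at most $\|A\|-\|B\|$. By Lemma 1, $P\in\mathcal G_n$ if and only if $\mu(P)\ge0$.

We treat the two thresholds together, using a parameter $r\in\{1,2\}$. All matrices in the following definitions have size $m\times m$.

- For $r=1$, let $C=I$, and let $\mathcal X$ be the set of diagonal sign matrices.
- For $r=2$, let $C=I-uu^T/m$, and let $\mathcal X$ be the set of permutation matrices.

Every $X\in\mathcal X$ commutes with $C$. Let $0<\epsilon\le1/10$. We call real symmetric matrices $M_1,M_2$ an *$\epsilon$-pair* if $M_aC=M_a$ and $\|M_a\|\le\epsilon$ for $a=1,2$. For such a pair, put

$$\gamma=\max_{X\in\mathcal X}\lambda_{\min}(M_2+X^TM_1X),\qquad
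H_X=r\begin{pmatrix}(I-M_1)^{-1}C&iXC\\-iCX^T&(I+M_2)C\end{pmatrix}.$$

Since $rXC\equiv rC\pmod2$, the matrix $P=P[H_X]$ does not depend on $X$. It has size $n=2m+1$, and Eq. (7) gives

$$|P_{jk}|\ge\exp\big(-\pi r/(1-\epsilon)\big).\tag{8}$$

**Lemma 4.** *If $\gamma\ge0$, then $\mu(P)\ge0$. Conversely, if $\mu(P)\ge-\tau$ with $0\le\tau\le1/(20m)$, then $\gamma\ge-3\tau$.*

*Proof.* The matrix $H_X$ vanishes on $\ker C\oplus\ker C$. On the orthogonal complement its upper left block is positive definite, with Schur complement $r(M_2+X^TM_1X)$. This proves the first claim.

For the converse, take a branch that attains the margin, and omit the primes. Then $A+\tau I+iB\ge0$ and $\|A+\tau I\|\le1.2r$. Applying Eq. (3) to $A+\tau I$ gives, for real $v$,

$$\|B\|\le1.2r,\qquad\|Bv\|^2\le1.2r\;v^T(A+\tau I)v .\tag{9}$$

*Step 1: $A+iB=H_X$ for some $X\in\mathcal X$.*

If $r=1$, then $B$ is an integer matrix with odd entries at the positions $(j,m+j)$ and $(m+j,j)$. Each row has squared norm less than $2$. So these entries are $\pm1$ and all others vanish, as required.

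If $r=2$, put $v_1=u\oplus0$ and $v_2=0\oplus u$. Both $A$ and $\operatorname{Im}H_I$ annihilate these vectors. Since $B\equiv\operatorname{Im}H_I\pmod2$, the vector $Bv_a$ has even integer entries. By Eq. (9), $\|Bv_a\|^2\le2.4\tau m<4$, and so $Bv_a=0$. Now consider the antisymmetric integer matrix

$$Z=\tfrac12B+\tfrac1m(v_1v_2^T-v_2v_1^T).$$

Its two summands act on orthogonal subspaces, so $\|Z\|\le1.2$. Hence each row of $Z$ has at most one nonzero entry, and that entry is $\pm1$. The identities $Zv_2=v_1$ and $Zv_1=-v_2$ now force

$$Z=\begin{pmatrix}0&X\\-X^T&0\end{pmatrix}$$

with $X$ a permutation matrix. This gives $B=\operatorname{Im}H_X$.

*Step 2: $\gamma\ge-3\tau$.*

For real $y$ with $Cy=y$, put $\psi=\big(-i(I-M_1)Xy\big)\oplus y$. Then $\|\psi\|^2\le3\|y\|^2$, and expanding gives

$$r\,y^T(M_2+X^TM_1X)y=\psi^\dagger H_X\psi\ge-3\tau\|y\|^2 .$$

The matrix $M_2+X^TM_1X$ vanishes on $\ker C$, so the claim follows. ∎

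The next two lemmas encode hard problems in $\gamma$. In both, $\epsilon$ is a fixed rational number.

**Lemma 5.** *Let $r=1$. From a 3-CNF formula with $n_v$ variables and $n_c$ clauses, one can compute in polynomial time an $\epsilon$-pair of size $m=n_v+2n_c+1$ with the following property. If the formula is satisfiable, then $\gamma\ge0$. Otherwise $\gamma\le-\epsilon/(8m^6)$.*

*Proof.* Represent true by $1$ and false by $-1$. Introduce one common sign variable $\sigma_0$ and two new sign variables $\sigma',\sigma''$ for each clause. For a clause with literals $\ell_1,\ell_2,\ell_3$, impose

$$\ell_1+\ell_2+\ell_3+\sigma'+\sigma''-\sigma_0=0 .$$

The system is homogeneous, so we may assume $\sigma_0=1$. Then this equation can be solved for $\sigma',\sigma''$ exactly when some literal is true. Write the system as $R\sigma=0$ with $\sigma\in\{\pm1\}^m$. Each row of the integer matrix $R$ has squared norm at most $12$, so $\|R^TR\|\le12n_c\le6m$. Put

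$$M_1=-\frac\epsilon m\,uu^T,\qquad M_2=\epsilon\Big(I-\frac{R^TR}{6m}\Big)\ge0 .$$

For $X=\operatorname{diag}(\sigma)$ we have $M_2+X^TM_1X=M_2-\epsilon\sigma\sigma^T/m$. If $R\sigma=0$, then $\sigma$ is an eigenvector of $M_2$ with eigenvalue $\epsilon$, so this matrix is positive semidefinite. Otherwise its Rayleigh quotient at $\sigma$ is $-\epsilon\|R\sigma\|^2/(6m^2)\le-\epsilon/(6m^2)$. ∎

A *homomorphism* between simple graphs is a map of vertices that sends edges to edges. The next reduction enumerates the sizes of the preimages, as in Ref. [8], and also the numbers of edges between them.

**Lemma 6.** *Let $r=2$. Let $\Gamma$ be a graph with $m$ vertices and $\Lambda$ a graph with at most $m^{1/3}$ vertices. In time $2^{o(m)}$, one can compute a family of $\epsilon$-pairs of size $m$, each of polynomial bit length, with the following property. If there is a homomorphism $\Gamma\to\Lambda$, then some pair has $\gamma\ge0$. Otherwise every pair has $\gamma\le-\epsilon/(8m^6)$.*

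*Proof.* A *pattern* consists of three items:

- a set of vertices of $\Lambda$, relabelled $1,\dots,h$;
- positive integers $m_1,\dots,m_h$ with sum $m$;
- nonnegative integer weights on the edges of $\Lambda$ within this set, whose sum is the number of edges of $\Gamma$.

There are $2^{O(m^{2/3}\log m)}$ patterns, and we construct one pair for each.

Let $L$ be the Laplacian of $\Gamma$, and let $W$ be the Laplacian of the weighted graph in the pattern. Let $V$ be an $m\times h$ zero-one matrix with a single $1$ in each row and column sums $m_p$. As $X$ ranges over $\mathcal X$, the matrix $XV$ ranges over the indicator matrices of all partitions of the vertices of $\Gamma$ into classes of sizes $m_1,\dots,m_h$. The matrix

$$W_X=V^TX^TLXV$$

is the Laplacian whose weight on $\{p,q\}$ counts the edges between classes $p$ and $q$. Therefore $\operatorname{tr}W_X\le\operatorname{tr}W$, with equality only if no edge lies inside a class. It follows that a homomorphism exists if and only if $W_X=W$ for some pattern and some $X$.

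Put $D=V^TV$, $\Pi=VD^{-1}V^T$ and $F=VD^{-1}WD^{-1}V^T$. Thus $\Pi$ is the projector onto the range of $V$, and $V^TFV=W$. Define

$$K=2m^4(I-\Pi)-F+\frac{C}{2m^2},\qquad M_1=\frac{\epsilon L}{4m^4},\qquad M_2=\frac{\epsilon K}{4m^4}.$$

Both $L$ and $K$ annihilate $u$. Since $\|L\|\le m$ and $\|F\|\le\operatorname{tr}W\le m^2$, this is an $\epsilon$-pair. Write $Y=X^TLX$.

Suppose that $W_X=W$, so that $\Pi Y\Pi=F$. For real $y$ orthogonal to $u$, put $y_1=\Pi y$ and $y_2=y-y_1$. Since $Y\ge0$ and $\|Y\|\le m$,

$$y^T(K+Y)y\ge2m^4\|y_2\|^2+\frac{\|y_1\|^2}{2m^2}-2m\|y_1\|\|y_2\|\ge0 .$$

Hence $\gamma\ge0$.

Suppose instead that $W_X\ne W$. Then $W_X-W$ is a nonzero symmetric integer matrix, so its norm is at least $1$. Its trace is nonpositive. If all its eigenvalues exceeded $-1/h$, they would also all be less than $1$, contradicting the norm bound. So it has a real unit eigenvector $w$ with eigenvalue at most $-1/h\le-1/m$. For $y=Vw$ we have $\|y\|^2\le m$ and

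$$y^T(K+Y)y=w^T(W_X-W)w+\frac{y^TCy}{2m^2}\le-\frac1{2m}.$$

Thus $\lambda_{\min}(K+Y)\le-1/(2m^2)$. Multiplying by $\epsilon/(4m^4)$ completes the proof. ∎

ETH asserts that, for some constant $c>0$, 3-SAT on $n_v$ variables cannot be solved in time $2^{cn_v}$. We use two of its known consequences.

- 3-SAT cannot be solved in time $2^{o(n_v+n_c)}$ [13].
- Graph homomorphism from an $m$-vertex graph to a graph with at most $m^{1/3}$ vertices cannot be decided in time $2^{o(m\log m)}$. This is Theorem 1 of Ref. [8] with $h(m)=\max\{3,\lfloor m^{1/3}\rfloor\}$.

**Theorem 2.** *Fix $\delta$, and consider the problem of deciding whether an $n\times n$ candidate belongs to $\mathcal G_n$.*

*(i) If $\delta>e^{-\pi}$, the problem can be solved in polynomial time.*

*(ii) If $e^{-2\pi}<\delta<e^{-\pi}$, it is NP-complete and can be solved in time $2^{O(n)}$. Under ETH it cannot be solved in time $2^{o(n)}$.*

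*(iii) If $\delta<e^{-2\pi}$, it is NP-complete and can be solved in time $2^{O(n\log n)}$. Under ETH it cannot be solved in time $2^{o(n\log n)}$.*

*For every $\delta<e^{-\pi}$, NP-hardness holds already for real matrices with at most one negative entry in each row.*

*Proof.* Positive semidefiniteness of a matrix with rational real and imaginary parts can be tested in polynomial time. Theorem 1 therefore gives the running times. An admissible branch has entries of modulus at most $2\kappa$ by Eq. (5), so it is a certificate of polynomial length. Hence the problem is in NP.

For the lower bounds, let $r<\kappa$, and fix a rational $\epsilon\le1/10$ with $r/(1-\epsilon)<\kappa$. By Eq. (8), every $\epsilon$-pair gives a candidate of size $2m+1$. Its matrix $Q$ is computable in polynomial time. Put $\tau=\epsilon/(25m^6)$. Lemma 4 gives

$$\gamma\ge0\ \Longrightarrow\ \mu(P)\ge0,\qquad\qquad
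\gamma\le-\frac{\epsilon}{8m^6}\ \Longrightarrow\ \mu(P)<-\tau .\tag{10}$$

For $\kappa>1$, take $r=1$. Lemma 5 is then a polynomial reduction from 3-SAT with $n=O(n_v+n_c)$. This proves NP-hardness and excludes time $2^{o(n)}$ under ETH. In this reduction $\operatorname{Im}Q$ is $\pm1$ on a matching and zero elsewhere. So $P$ is real, with at most one negative entry in each row.

For $\kappa>2$, take $r=2$. Running an algorithm with time $2^{o(n\log n)}$ on all the pairs of Lemma 6 would decide graph homomorphism in time $2^{o(m\log m)}$. This contradicts ETH. ∎

By Corollary 4 of Ref. [1], a matrix whose entries are all positive needs only one semidefiniteness test. Theorem 2 shows that allowing one negative entry per row already makes the problem NP-complete.

The classification does not depend on exact arithmetic or on the logarithmic input. In the *weak* problem we are given a rational $\eta>0$ and a candidate $P$ with rational real and imaginary parts. We must accept if $P\in\mathcal G_n$. We must reject if every member of $\mathcal G_n$ differs from $P$ by more than $\eta$ in some entry.

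**Corollary 2.** *The running times of Theorem 2 hold for the weak problem, with polynomial dependence on the bit length of $\eta$. Its NP-hardness and ETH statements also hold, even for positive semidefinite $P$ and $\eta=\Omega(n^{-8})$.*

*Proof.* Eq. (2) has two consequences.

- (a) Changing each entry of $Q$ by at most $\xi$, while keeping $Q$ Hermitian with zero diagonal, changes $\mu$ by at most $3n\xi$.
- (b) Subtracting $\xi\ge0$ from each off-diagonal entry of $Q$ adds $\xi(I+uu^T)$ to $A'$. This raises $\mu$ by at least $\xi$ and at most $n\xi$.

For the algorithms, reject if some $|P_{jk}|>1$. Otherwise compute a rational approximation of $Q$ to accuracy $\xi/(3n)$, and subtract $\xi$ from its off-diagonal entries. Call the matrix defined by the result $\tilde P$. If $P\in\mathcal G_n$, then $\tilde P\in\mathcal G_n$ by (a) and (b). Take $\xi$ to be a sufficiently small constant multiple of $\min\{\eta,1\}$. Then $\tilde P$ is within $\eta$ of $P$ entrywise, and its overlap bound lies in the same range of Theorem 2. Running the exact algorithm on $\tilde P$ solves the weak problem.

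For the lower bounds, apply (b) with $\xi=\tau/(2n)$ to the instances in Eq. (10). The positive instances now have margin at least $\xi$, and the negative ones have margin less than $-\xi$.

Choose a rational $\eta\le\delta\xi/(7n)$ of order $n^{-8}$. A change of at most $2\eta$ in the entries of $P$ changes suitable logarithms $Q_{jk}$ by at most $2\eta/\delta$. By (a), this preserves the sign of the margin. So we may round $P$ to rational entries within $\eta$. Positive instances stay in $\mathcal G_n$, and negative ones stay more than $\eta$ away from it. For large $n$ the entries still have modulus at least $\delta$, because $r/(1-\epsilon)<\kappa$.

Finally, an output that is not positive semidefinite is a negative instance, and this can be detected in polynomial time. We replace it by the fixed $3\times3$ Gram matrix with $P_{12}=P_{13}=-P_{23}=1/2$, together with a small fixed $\eta$. This matrix has negative margin by the explicit form of Theorem 1(i). ∎

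The results also extend to the closure of $\mathcal G_n$. By Theorem 2 of Ref. [1], a matrix lies in the closure exactly when, up to a simultaneous permutation of rows and columns, it is a direct sum of Gram matrices of coherent states. The blocks can be read off from the zero entries. Hence our Theorem 2 holds for the closure as well, with $\delta$ bounding the moduli of the nonzero entries.

## V. Conclusion

For every fixed overlap bound, we have replaced the $\exp(O(n^2))$ search of Ref. [1] by a list of branches whose size has the optimal order of growth. Gram matrices of coherent states can be recognized in polynomial time when the overlap bound exceeds $e^{-\pi}$. Below that value, no rounding scheme or other algorithm does so unless $\mathrm P=\mathrm{NP}$. Under ETH, the optimal running time changes once more, at $e^{-2\pi}$.

Two questions remain open. Corollary 1 counts the realizations at the two thresholds themselves, but Theorem 2 does not give the optimal running time at those two values. Also, when $\kappa$ grows with $n$, we do not know whether the count in Corollary 1(iii) is a lower bound on the time needed for recognition.
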